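\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\law}{law}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\TM}{{\R^d_x\times \R^d_v}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title[The relaxation formula for interacting particle systems]{A short proof of the relaxation formula for variational interacting particle systems}
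\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Gladbach and Kepka for the relaxation of mean-field actions on path space. We show that their infimum over martingale kernels is an ordinary convex envelope once particle statistics are written as laws of random variables. The lower bound then follows from Jensen's inequality, and the upper bound from a zigzag curve. We also show that the lower bound as originally stated can fail, that it holds under the original assumptions whenever the position moments converge, and finally characterize the energies for which no condition on moments is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A particle whose Lagrangian $\psi(x,v)$ is not convex in the velocity can lower its action by switching rapidly between several velocities. It has been known since the work of Bogolyubov \cite{Bog} that the net effect is to replace $\psi$ by its convex envelope in $v$, see also \cite{ET}.

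Gladbach and Kepka \cite{GK} studied this effect for a continuum of interacting particles. Such a system is a probability measure $P$ on paths, and its action is
\[
F(P)=\int_0^T\Phi(P_{t,\dot t})\,dt,
\]
where $P_{t,\dot t}$ is the joint law of position and velocity at time $t$. Their main result, \cite[Theorem 2.3]{GK}, identifies the relaxation of $F$ as the action of an energy $\Phi^\rel$. This energy is an infimum over families of Markov kernels whose average is a martingale kernel, see Definition \ref{def:rel}.

In general $\Phi^\rel$ is not a convex function of the measure. Our starting point is that it is nevertheless Bogolyubov's envelope, if the whole system is viewed as a single particle in the space $\X=L^p(\Omega;\R^d)$ of random variables from Subsection \ref{subsec:notation}.

\begin{theorem}\label{thm:envelope}
Let $\Phi$ satisfy (A1) and (A2) from Subsection \ref{subsec:result}. For all $X,V\in\X$,
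\begin{equation}\label{eq:envelope}
\Phi^\rel(\law(X,V))=\inf\Big\{\sum_{i=1}^N\lambda_i\,\Phi(\law(X,V_i))\,:\,V=\sum_{i=1}^N\lambda_iV_i\Big\},
\end{equation}
where the infimum runs over all ways of writing $V$ as a finite convex combination in $\X$.
\end{theorem}

The proof is an application of the law of large numbers, and it is the only place where we work with the kernels that define $\Phi^\rel$. Afterwards, continuity of $\Phi^\rel$ comes from convexity, the lower bound is Jensen's inequality, and a recovery sequence is a piecewise affine curve in $\X$. This replaces the two auxiliary representations of $\Phi^\rel$ in \cite[Lemma 4.1]{GK}, the transport of kernels along couplings in \cite[Proposition 4.2]{GK}, and the randomized paths in \cite[Proposition 5.3]{GK}. No result of \cite{GK} is used.

The statement of \cite[Theorem 2.3]{GK} needs one correction. The energy $\Phi$ is only assumed to be Wasserstein-continuous, so it may react to a vanishing fraction of particles that travels far away. Weak convergence does not see these particles, and Example \ref{ex:counter} shows that the lower bound is false as printed. In Theorem \ref{thm:main} and Proposition \ref{prop:A3} we prove the following.
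\begin{enumerate}
\item The upper bound holds exactly as stated in \cite{GK}.
\item Under the assumptions of \cite{GK} alone, the formula gives the relaxation for weak convergence together with convergence of the position moments.
\item For weak convergence alone, the formula holds for all $T>0$ if and only if $\Phi^\rel$ is narrowly lower semicontinuous. This is the case whenever $\Phi$ is narrowly lower semicontinuous, in particular for the noninteracting, Newtonian and pairwise energies of \cite{GK}.
\end{enumerate}

Let us mention the origin of the ideas we use. Lifting functions of measures to random variables is due to Lions, see \cite[Chapter 5]{CD}. Lagrangian actions on spaces of random variables appear in \cite{GT}, and \cite{CLOS} relaxes mean-field control problems in this setting by fast switching of controls. Averaging equidistributed copies to approximate a conditional expectation is familiar from law-invariant risk measures, see e.g.\ \cite{JST}. The results closest to Theorem \ref{thm:envelope} that we know are in \cite{BPS,PS}, which develop the convex analysis of lifted functions on $L^2$. In particular, \cite{BPS} shows that convex conjugation preserves law invariance, and that lower semicontinuous convex lifts increase in the convex order. From \cite{GK} we keep the time grid, the laws of difference quotients on it, and the subdivision of each time step according to the weights $\lambda_i$.

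\subsection{Organization of the article}
Section \ref{sec:setting} contains the setting, the precise statements and two examples. Theorem \ref{thm:envelope} is proved in Section \ref{sec:relaxed} and the relaxation theorem in Section \ref{sec:proof}. Section \ref{sec:A3} discusses the semicontinuity condition and is not needed for these two proofs.

\section{Setting, relaxation result and examples}\label{sec:setting}

\subsection{Notation}\label{subsec:notation}
We fix $T>0$ and $p\in(1,\infty)$, and set $q:=p/(p-1)$. The probability measures on $\R^m$ with finite $p$-th moment form the space $\PM_p(\R^m)$, with Wasserstein distance $W_p$. Narrow convergence means convergence against bounded continuous functions.

As in \cite{GK}, the path space $PS_T^p:=W^{1,p}([0,T];\R^d)$ carries the weak topology, whose Borel sets are those of the norm. Let $\PM_p(PS_T^p)$ be the set of probability measures $P$ on it with $\E_P\|\gamma\|_{W^{1,p}}^p<\infty$. The laws of $\gamma(t)$, $(\gamma(s),\gamma(t))$ and $(\gamma(t),\dot\gamma(t))$ under $P$ are called $P_t$, $P_{s,t}$ and $P_{t,\dot t}$. The last one is defined for almost every $t$, by disintegrating the image of $dt\otimes P$ under $(t,\gamma)\mapsto(t,\gamma(t),\dot\gamma(t))$.

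We write $P^k\weakstar P$ if $\langle P^k,G\rangle\to\langle P,G\rangle$ for all bounded weakly continuous $G:PS_T^p\to\R$. Point evaluations are weakly continuous, so this implies $P^k_{s,t}\to P_{s,t}$ narrowly. We say that $P^k\weakstar P$ \emph{with moments} if in addition $\langle P^k_t,|x|^p\rangle\to\langle P_t,|x|^p\rangle$ for every $t\in[0,T]$.

All random variables live on $\Omega:=[0,1]^{\R}$, equipped with the product $\sigma$-algebra and the product $\Prob$ of Lebesgue measures. This is a well-known device for never running out of randomness: a random vector depends on only countably many coordinates, so there is always a sequence of independent uniform variables that is independent of it. We set $\X:=L^p(\Omega;\R^d)$, with norm $\|\cdot\|$. We use the following textbook facts, see \cite[Lemma 3.22, Theorems 4.30 and 6.3]{Kal} and \cite[Chapter I]{ET}.
\begin{enumerate}[label=(F\arabic*)]
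\item Every probability measure on a Polish space is the law of a random variable on $\Omega$. A narrowly convergent sequence of such measures consists of the laws of an almost surely convergent sequence (Skorokhod).
\item The conditional law of one random vector given another is a Markov kernel. Conversely, for every Markov kernel $\pi:\R^m\to\PM(\R^d)$ there is a Borel map $g$ such that $g(z,U)$ has law $\pi(z)$ for all $z$, if $U$ is uniform on $[0,1]$.
\item A bounded sequence in $\X$ that converges almost surely converges weakly. It converges strongly if the norms converge to the norm of the limit.
\item A convex function on $\X$ that is bounded on bounded sets is continuous and has a subgradient in $L^q(\Omega;\R^d)$ at every point. Hence it is weakly lower semicontinuous and satisfies Jensen's inequality.
\end{enumerate}

\subsection{The relaxation result}\label{subsec:result}
The assumptions of \cite{GK} on $\Phi:\PM_p(\TM)\to\R$ are that, for some $c,C>0$ and all $f,f'\in\PM_p(\TM)$,
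\begin{itemize}
\item[\textbf{(A1)}] $\langle f,-C+c|v|^p\rangle\le\Phi(f)\le\langle f,C+C|v|^p\rangle$,
\item[\textbf{(A2)}] $|\Phi(f)-\Phi(f')|\le\langle f+f',C+C|v|^p\rangle^{1/q}\,W_p(f,f')$.
\end{itemize}
For a Markov kernel $\pi:\TM\to\PM_p(\R^d_v)$, let $f\pi$ be the law of $(x,w)$ under $f(dx,dv)\pi(x,v,dw)$. We call $\pi$ a \emph{martingale kernel} if $\pi(x,v)$ has mean $v$ for all $(x,v)$.

\begin{defi}\label{def:rel}
For $f\in\PM_p(\TM)$ we set
\[
\Phi^\rel(f):=\inf\Big\{\sum_{i=1}^N\lambda_i\Phi(f\pi_i)\,:\,\sum_{i=1}^N\lambda_i\pi_i\text{ is a martingale kernel}\Big\}.
\]
Here $N\in\N$, the weights $\lambda_i\ge0$ sum to $1$, and the $\pi_i$ are kernels with $f\pi_i\in\PM_p(\TM)$. We write $F^\rel(P):=\int_0^T\Phi^\rel(P_{t,\dot t})\,dt$.
\end{defi}

The kernel $\pi(x,v)=\delta_v$ shows that $\Phi^\rel\le\Phi$. One part of the theorem involves the further condition
\begin{itemize}
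\item[\textbf{(A3)}] $\Phi^\rel(f)\le\liminf_{k}\Phi^\rel(f_k)$ whenever $f_k,f\in\PM_p(\TM)$ and $f_k\to f$ narrowly.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $\Phi$ satisfy (A1) and (A2), and let $P\in\PM_p(PS_T^p)$.
\begin{itemize}
\item[(i)] There is a sequence $P^k\weakstar P$ with moments such that $P^k_{0,T}=P_{0,T}$ and $F(P^k)\to F^\rel(P)$.
\item[(ii)] If $P^k\weakstar P$ with moments, then
\begin{equation}\label{eq:lower}
F^\rel(P)\le\liminf_{k\to\infty}F^\rel(P^k)\le\liminf_{k\to\infty}F(P^k).
\end{equation}
\item[(iii)] If (A3) holds, then \eqref{eq:lower} holds for every sequence $P^k\weakstar P$.
\end{itemize}
Thus $F^\rel$ is the relaxation of $F$ for weak convergence with moments, and under (A3) also for weak convergence. This remains true if the boundary coupling $P_{0,T}$ is prescribed.
\end{theorem}

Condition (A3) cannot be weakened, and it can be checked without computing $\Phi^\rel$.

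\begin{prop}\label{prop:A3}
Let $\Phi$ satisfy (A1) and (A2).
\begin{itemize}
\item[(i)] If $F^\rel(P)\le\liminf_kF(P^k)$ for all $T>0$ and all $P^k\weakstar P$ in $\PM_p(PS_T^p)$, then (A3) holds.
\item[(ii)] If $\Phi$ is narrowly lower semicontinuous on $\PM_p(\TM)$, then (A3) holds.
\end{itemize}
\end{prop}

\begin{rem}
We add two comments on the scope of Theorem \ref{thm:main}.
\begin{enumerate}
\item Nothing is lost by working in $\PM_p(PS_T^p)$. If $P$ lies outside this set but $P_{t,\dot t}\in\PM_p(\TM)$ for almost every $t$, then $\E_P\int_0^T|\dot\gamma|^p\,dt=\infty$. Both $\Phi$ and $\Phi^\rel$ obey (A1), see Section \ref{sec:relaxed}, so $F(P)=F^\rel(P)=\infty$. Moreover, $\E_P\int_0^T|\dot\gamma|^p\,dt$ is the supremum over $r>0$ and $n\in\N$ of
\[
\E_P\min\Big\{r,\ h^{1-p}\sum_{j=0}^{n-1}|\gamma(jh+h)-\gamma(jh)|^p\Big\},\qquad h=T/n,
\]
which is continuous in $P$. Hence $F^\rel(P^k)\to\infty$ whenever $P^k\weakstar P$, and both bounds are trivial.
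\item The proof of \eqref{eq:lower} only uses the convergence of the countably many marginals $P^k_{s,t}$ with $s,t\in T\Q\cap[0,T]$, and in (ii) of their moments. This convergence comes from a pseudometric, so \eqref{eq:lower} extends to nets. The sequential and the topological relaxation therefore agree.
\end{enumerate}
\end{rem}

\subsection{Two examples}

\begin{example}[Pairwise interactions]
Let $\Phi(f)=\langle f\otimes f,\psi_2\rangle$ satisfy (A1) and (A2), with $\psi_2$ continuous and bounded from below. This covers the noninteracting, Newtonian and pairwise energies in \cite[Examples 2.10--2.12]{GK}, under the growth conditions imposed there. If $f_k\to f$ narrowly, then $f_k\otimes f_k\to f\otimes f$ narrowly, so $\Phi$ is narrowly lower semicontinuous. By Proposition \ref{prop:A3} and Theorem \ref{thm:main}, the statement of \cite[Theorem 2.3]{GK} holds without change.
\end{example}

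\begin{example}[Escaping particles]\label{ex:counter}
Let
\[
\Phi(f):=\langle f,|v|^p\rangle-\min\big\{1,\langle f,|x|^p\rangle^{1/p}\big\}.
\]
Then (A1) is clear. Condition (A2) holds because $\langle f,|x|^p\rangle^{1/p}$ and $\langle f,|v|^p\rangle^{1/p}$ are $1$-Lipschitz in $W_p$, and $|a^p-b^p|\le p(a^p+b^p)^{1/q}|a-b|$ for $a,b\ge0$. Since $\Phi(\law(X,V))$ is convex in $V$, Theorem \ref{thm:envelope} gives $\Phi^\rel=\Phi$.

Choose a smooth path $\eta$ with $\eta(0)=\eta(T)=0$, $|\eta|\le1$ and $\int_0^T(|\dot\eta|^p-|\eta|)\,dt<0$. As $p>1$, a small multiple of any bump function will do. The measures
\[
P^k:=\Big(1-\frac1k\Big)\delta_0+\frac1k\,\delta_{k^{1/p}\eta}
\]
converge to $P:=\delta_0$ even in total variation, and they have the same boundary coupling as $P$. However, for all $k$,
\[
F(P^k)=\int_0^T\big(|\dot\eta|^p-|\eta|\big)\,dt<0=F^\rel(P).
\]
Hence (A1) and (A2) alone do not imply \cite[Proposition 5.2]{GK}, for any $T$. In Step 3 of the proof given there, $\Phi^\rel$ is passed to a narrow limit, although it is only known to be $W_p$-continuous.
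\end{example}

\section{The relaxed action}\label{sec:relaxed}
Adding a constant to $\Phi$ adds the same constant to $\Phi^\rel$ and to the right-hand side of \eqref{eq:envelope}. After adding $C+c$ and enlarging $C$, we may therefore assume from now on that $\Phi(f)\ge c\langle f,1+|v|^p\rangle$. With this normalization all error terms become factors close to $1$.

\subsection{Properties of the convex envelope}
For $X,V\in\X$ let $L(X,V):=\Phi(\law(X,V))$, and let $\bar L(X,V)$ be the right-hand side of \eqref{eq:envelope}. Thus $\bar L(X,\cdot)$ is the largest convex function below $L(X,\cdot)$.

\begin{lemma}\label{lem:basic}
There is $K>0$ such that both $\Lambda=L$ and $\Lambda=\bar L$ are continuous on $\X\times\X$ and satisfy
\begin{gather}
c(1+\|V\|^p)\le\Lambda(X,V)\le C(1+\|V\|^p),\label{eq:growth}\\
\Lambda(X',V)\le(1+K\|X-X'\|)\,\Lambda(X,V).\label{eq:freeze}
\end{gather}
If $X_k\to X$ strongly and $V_k\rightharpoonup V$ weakly in $\X$, then $\bar L(X,V)\le\liminf_k\bar L(X_k,V_k)$.
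\end{lemma}

\begin{proof}
For $L$, the bound \eqref{eq:growth} is (A1). Since $W_p(\law(X,V),\law(X',V'))\le\|X-X'\|+\|V-V'\|$, condition (A2) shows that $L$ is continuous and that
\[
L(X',V)-L(X,V)\le(2C)^{1/q}(1+\|V\|^p)\|X-X'\|\le K\|X-X'\|\,L(X,V),
\]
where $K:=(2C)^{1/q}/c$.

The envelope inherits \eqref{eq:growth} because the lower bound is convex in $V$. It inherits \eqref{eq:freeze} because the factor does not depend on $V$. By (F4), $\bar L(X,\cdot)$ is continuous and weakly lower semicontinuous. Finally, $X_k\to X$ implies $\bar L(X_k,V_k)/\bar L(X,V_k)\to1$ by \eqref{eq:freeze}, which gives the remaining claims.
\end{proof}

\subsection{Identification of the relaxed energy}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
Let $f:=\law(X,V)$.

\emph{Step 1: $\Phi^\rel(f)\le\bar L(X,V)$.} Given a convex combination $V=\sum_i\lambda_iV_i$, let $\pi_i$ be the conditional law of $V_i$ given $(X,V)$. Then $f\pi_i=\law(X,V_i)$. For $f$-almost every $(x,v)$, each $\pi_i(x,v)$ has a finite $p$-th moment, and $\sum_i\lambda_i\pi_i(x,v)$ has mean $v$, because $\E[\sum_i\lambda_iV_i\,|\,X,V]=V$. On the exceptional null set we redefine $\pi_i(x,v):=\delta_v$. The kernels are then admissible, so $\Phi^\rel(f)\le\sum_i\lambda_iL(X,V_i)$.

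\emph{Step 2: $\bar L(X,V)\le\Phi^\rel(f)$.} Given admissible $\lambda_i$ and $\pi_i$, let $g_i$ represent $\pi_i$ as in (F2). Take independent uniform variables $U_1,U_2,\ldots$, independent of $(X,V)$, and set
\[
V_{il}:=g_i(X,V,U_l),\qquad S_m:=\frac1m\sum_{l=1}^m\sum_{i=1}^N\lambda_iV_{il}.
\]
Then $\law(X,V_{il})=f\pi_i$. As $S_m$ is a convex combination of the $V_{il}$, it is bounded in $\X$ uniformly in $m$, and
\[
\bar L(X,S_m)\le\sum_{i=1}^N\lambda_i\Phi(f\pi_i).
\]
Conditionally on $(X,V)$, the vectors $\sum_i\lambda_iV_{il}$, $l\in\N$, are independent and identically distributed. Their mean is $V$ by the martingale property. The strong law of large numbers gives $S_m\to V$ almost surely, hence weakly by (F3). Now Lemma \ref{lem:basic} yields $\bar L(X,V)\le\sum_i\lambda_i\Phi(f\pi_i)$.
\end{proof}

\begin{cor}\label{cor:lsc}
Let $f_k,f\in\PM_p(\TM)$, with $f_k\to f$ narrowly and $\langle f_k,|x|^p\rangle\to\langle f,|x|^p\rangle$. Then $\Phi^\rel(f)\le\liminf_k\Phi^\rel(f_k)$.
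\end{cor}

\begin{proof}
Passing to a subsequence, we may assume that $\Phi^\rel(f_k)$ has a finite limit. By (F1), $f_k=\law(X_k,V_k)$ and $f=\law(X,V)$ with $(X_k,V_k)\to(X,V)$ almost surely. The $V_k$ are bounded in $\X$ by \eqref{eq:growth}. Thus $V_k\rightharpoonup V$ and $X_k\to X$ by (F3), and Lemma \ref{lem:basic} applies.
\end{proof}

\section{Proof of the relaxation result}\label{sec:proof}

A \emph{random path} is a random variable $Z:\Omega\to PS_T^p$ whose law $P$ lies in $\PM_p(PS_T^p)$. By (F1), every such $P$ arises in this way, and we write $F(Z)$ for $F(P)$, and likewise for other functionals. By Fubini's theorem, $t\mapsto Z(t)$ is a curve in $W^{1,p}([0,T];\X)$, and $P_{t,\dot t}=\law(Z(t),\dot Z(t))$ for almost every $t$. Theorem \ref{thm:envelope} therefore gives
\[
F(Z)=\int_0^TL(Z(t),\dot Z(t))\,dt,\qquad F^\rel(Z)=\int_0^T\bar L(Z(t),\dot Z(t))\,dt.
\]
We set $M(Z):=(\int_0^T\|\dot Z(t)\|^p\,dt)^{1/p}$. By \eqref{eq:growth} and H\"older's inequality,
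\begin{equation}\label{eq:holder}
cM(Z)^p\le F^\rel(Z)\le F(Z),\qquad\|Z(t)-Z(s)\|\le|t-s|^{1/q}M(Z).
\end{equation}

\subsection{The discrete action}
For $n\in\N$ let $h:=T/n$, $t_j:=jh$ and $I_j:=[t_j,t_{j+1})$. We define
\[
F_n(Z):=h\sum_{j=0}^{n-1}\bar L(Z_j,D_j),\qquad Z_j:=Z(t_j),\qquad D_j:=\frac{Z_{j+1}-Z_j}{h}.
\]
By Theorem \ref{thm:envelope}, $\bar L(Z_j,D_j)=\Phi^\rel(f_j)$, where $f_j$ is the image of $P_{t_j,t_{j+1}}$ under the map $(x,y)\mapsto(x,(y-x)/h)$. In particular, $F_n$ depends only on $P$.

\begin{lemma}\label{lem:discrete}
Every random path $Z$ satisfies
\begin{gather}
F_n(Z)\le\big(1+Kh^{1/q}M(Z)\big)F^\rel(Z),\label{eq:jensen}\\
F^\rel(Z)\le\liminf_{n\to\infty}F_n(Z).\label{eq:fatou}
\end{gather}
\end{lemma}

\begin{proof}
The vector $D_j$ is the mean of $\dot Z$ over $I_j$. By Jensen's inequality, \eqref{eq:freeze} and \eqref{eq:holder},
\[
h\bar L(Z_j,D_j)\le\int_{I_j}\bar L(Z_j,\dot Z(t))\,dt\le\big(1+Kh^{1/q}M(Z)\big)\int_{I_j}\bar L(Z(t),\dot Z(t))\,dt.
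\]
Summing over $j$ gives \eqref{eq:jensen}.

Almost every $t$ is a Lebesgue point of the Bochner integrable function $\dot Z$, see \cite[Theorem II.2.9]{DU}. For such $t$ and the index $j$ with $t\in I_j$, we have $(Z_j,D_j)\to(Z(t),\dot Z(t))$ in $\X\times\X$ as $n\to\infty$. Since $\bar L$ is continuous and positive, \eqref{eq:fatou} follows from Fatou's lemma.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
Only the first inequality in \eqref{eq:lower} needs a proof. We may assume that $F^\rel(P^k)\to\ell<\infty$. Then $R:=\sup_kM(P^k)$ is finite by \eqref{eq:holder}.

Fix $n$. The measures $f_j^k$ associated with $P^k$ converge narrowly to $f_j$, and their position marginals are $P^k_{t_j}$. Hence $\Phi^\rel(f_j)\le\liminf_k\Phi^\rel(f_j^k)$, by Corollary \ref{cor:lsc} in case (ii) and by (A3) in case (iii). Summing over $j$ and using \eqref{eq:jensen}, we find
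\[
F_n(P)\le\liminf_{k\to\infty}F_n(P^k)\le(1+Kh^{1/q}R)\,\ell.
\]
Letting $n\to\infty$ and using \eqref{eq:fatou} gives $F^\rel(P)\le\ell$.
\end{proof}

\subsection{Proof of the upper bound}
We write $\|\cdot\|_\infty$ for the supremum norm of a path in $\R^d$.

\begin{prop}\label{prop:upper}
For every random path $Z$ there are random paths $Y^n$ with the same endpoints as $Z$ such that $\E\|Y^n-Z\|_\infty^p\to0$ and $\limsup_nF(Y^n)\le F^\rel(Z)$.
\end{prop}

\begin{proof}
Since $\bar L>0$, we can choose for each $j$ a convex combination $D_j=\sum_i\lambda_{ji}V_{ji}$ with
\[
\sum_i\lambda_{ji}L(Z_j,V_{ji})\le(1+h)\bar L(Z_j,D_j).
\]
Divide $I_j$ into consecutive intervals of lengths $\lambda_{ji}h$. Let $Y^n$ start at $Z(0)$ and move with velocity $V_{ji}$ on the $i$-th of these intervals. Its displacement over $I_j$ is $hD_j$, so $Y^n(t_j)=Z_j$ for $j=0,\ldots,n$. By construction,
\[
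A_n:=\sum_{j=0}^{n-1}\int_{I_j}L(Z_j,\dot Y^n(t))\,dt\le(1+h)F_n(Z),
\]
so $\limsup_nA_n\le F^\rel(Z)$ by \eqref{eq:jensen}. As $cM(Y^n)^p\le A_n$ by \eqref{eq:growth}, the number $R:=\sup_nM(Y^n)$ is finite. Now \eqref{eq:freeze} and \eqref{eq:holder} give
\[
F(Y^n)\le(1+Kh^{1/q}R)A_n,
\]
which proves the bound on the action. Finally, $Y^n-Z$ vanishes at every $t_j$. H\"older's inequality, applied path by path, gives $\E\|Y^n-Z\|_\infty^p\le h^{p-1}(R+M(Z))^p\to0$.
\end{proof}

It remains to translate this into weak convergence of the laws.

\begin{lemma}\label{lem:weak}
Let $Y^k,Z$ be random paths with $\sup_kF(Y^k)<\infty$ and $\|Y^k-Z\|_\infty\to0$ in probability. Then $\law(Y^k)\weakstar\law(Z)$.
\end{lemma}

\begin{proof}
Let $G$ be bounded and weakly continuous. The set $B_r:=\{\gamma:\|\gamma\|_\infty+\|\dot\gamma\|_{L^p}\le r\}$ is weakly compact, and by the Arzel\`a--Ascoli theorem its weak topology is that of $\|\cdot\|_\infty$. Thus $G$ is uniformly continuous on $B_r$ for $\|\cdot\|_\infty$. By \eqref{eq:holder} and Markov's inequality, $\limsup_k\Prob(Y^k\notin B_r\text{ or }Z\notin B_r)$ tends to $0$ as $r\to\infty$. Hence $G(Y^k)\to G(Z)$ in probability, and the expectations converge.
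\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $Z$ have law $P$, and let $P^k:=\law(Y^k)$ with $Y^k$ from Proposition \ref{prop:upper}. Then $P^k_{0,T}=P_{0,T}$, and $P^k\weakstar P$ by Lemma \ref{lem:weak}. The moments converge because $Y^k(t)\to Z(t)$ in $\X$. Proposition \ref{prop:upper} and part (ii) together give $F(P^k)\to F^\rel(P)$.
\end{proof}

\section{The semicontinuity condition}\label{sec:A3}

\begin{proof}[Proof of Proposition \ref{prop:A3}]
Let $f_k\to f$ narrowly, with $f_k,f\in\PM_p(\TM)$. In both parts we may assume that $\Phi^\rel(f_k)\to\ell<\infty$, and we must show that $\Phi^\rel(f)\le\ell$. As in Corollary \ref{cor:lsc}, we represent $f_k$ and $f$ by $(X_k,V_k)\to(X,V)$ almost surely, with $\|V_k\|,\|V\|\le R$ and $V_k\rightharpoonup V$.

\emph{Proof of (i):} Consider the straight paths $Z^k(t):=X_k+tV_k$ and $Z(t):=X+tV$, and let $\kappa:=1+KTR$. By \eqref{eq:freeze},
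\[
F^\rel(Z^k)\le\kappa T\,\Phi^\rel(f_k),\qquad T\,\Phi^\rel(f)\le\kappa F^\rel(Z).
\]
Proposition \ref{prop:upper} provides $Y^k$ with $\E\|Y^k-Z^k\|_\infty^p\le1/k$ and $F(Y^k)\le F^\rel(Z^k)+1/k$. Since $\|Z^k-Z\|_\infty\to0$ almost surely, Lemma \ref{lem:weak} shows that $\law(Y^k)\weakstar\law(Z)$. The hypothesis now gives $F^\rel(Z)\le\kappa T\ell$, and hence $\Phi^\rel(f)\le\kappa^2\ell$. We conclude by letting $T\to0$.

\emph{Proof of (ii):} Let $\xi\in L^q(\Omega;\R^d)$ be a subgradient of $\bar L(X,\cdot)$ at $V$. Write $V_k$ as a convex combination that attains $\bar L(X_k,V_k)$ up to $1/k$. The minimum of finitely many numbers is at most their weighted mean, so one member $V_k'$ of this combination satisfies
\begin{equation}\label{eq:select}
L(X_k,V_k')-\E[\xi\cdot V_k']\le\bar L(X_k,V_k)-\E[\xi\cdot V_k]+\frac1k.
\end{equation}
The right-hand side converges to $\ell-\E[\xi\cdot V]$, so the $V_k'$ are bounded in $\X$ by \eqref{eq:growth}.

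The laws of $(X_k,\xi,V_k')$ are therefore tight, and we pass to a narrowly convergent subsequence. The first two components of the limit have law $\law(X,\xi)$. By (F2), applied with a uniform variable independent of $(X,\xi)$, the limit equals $\law(X,\xi,V')$ for some random vector $V'$. By Fatou's lemma, $V'\in\X$.

H\"older's inequality shows that the products $\xi\cdot V_k'$ are uniformly integrable, so $\E[\xi\cdot V_k']\to\E[\xi\cdot V']$. The hypothesis on $\Phi$ gives $L(X,V')\le\liminf_kL(X_k,V_k')$. Combining the subgradient inequality, $\bar L\le L$ and \eqref{eq:select}, we obtain
\[
\bar L(X,V)-\E[\xi\cdot V]\le L(X,V')-\E[\xi\cdot V']\le\ell-\E[\xi\cdot V].
\]
Hence $\Phi^\rel(f)=\bar L(X,V)\le\ell$.
\end{proof}

\end{document}
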